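\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand\bT{{\mathbb T}}
\newcommand\cC{{\mathcal C}}
\newcommand\cR{{\mathcal R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill $\Box$\par\medskip}
\newenvironment{proofof}[1]{\noindent {\bf Proof of #1.}}{\hfill $\Box$\par\medskip}

\title{A short proof of regular variation of return times
for almost Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bruin and Terhesiu on the tails of
the first return time for almost Anosov diffeomorphisms of the torus. The time
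spent near the neutral fixed point is read off from two telescoping sums along
the orbit. The proof improves the error term and needs no nondegeneracy
condition on the coefficients.
\end{abstract}

\section{Introduction}

An almost Anosov diffeomorphism is hyperbolic except at a neutral fixed point.
Its SRB measure can be finite or infinite \cite{HY95,Hu00}, and its statistical
behaviour is governed by the first return time $\vf$ to the complement of a
neighbourhood of that point. Upper and lower bounds for the tail of $\vf$, with
different exponents, were found in \cite{HZ}. Bruin and Terhesiu
\cite[Theorem 1.1]{BT} obtained the exact asymptotics
$$
\mu(\vf>n)\sim C_0n^{-\beta}
$$
with a polynomial error term, and deduced mixing rates from it by the operator
renewal theory of \cite{LT}. This paper is about the tail theorem. We do not
revisit the renewal theory.

The proof in \cite{BT} goes through flows. It solves a homogeneous vector field,
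compares its trajectories with those of a perturbed field, embeds $C^\infty$
diffeomorphisms in flows by a theorem of Dumortier, Rodrigues and Roussarie
\cite{DRR}, and reaches finite smoothness by approximation. The analysis of the
vector field was extended to mixed terms in \cite{B}, and applied to
three-dimensional flows in \cite{BTT,BC}.

Here we work with the diffeomorphism throughout. We use two explicit functions
$H$ and $I$ such that each iterate leaves $H$ nearly unchanged and increases $I$
by nearly $H$. As an orbit passes the fixed point, $I$ runs from about $0$ to
about a constant $B$, so the passage takes about $B/H$ steps. The one obstacle
is that the changes in $\log H$ add up to a quantity of order one. We remove
this drift by a correction computed on the stable axis alone. What is left is
bounded by the increments of the unstable coordinate, and telescopes. This
replaces the comparison of trajectories, the embedding theorem and the
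approximation.

Up to normalisation and a substitution, $H$ and $I$ are the first integral and
the time integral found for the homogeneous field in
\cite[Sections 2.2 and 2.3]{BT}. The idea of following an almost conserved
quantity under the map itself appears in \cite{LM,EL} for a different neutral
fixed point, and in \cite{EL} its errors are summed against coordinate
increments to bound return times up to constant factors. Our correction is the
usual series solution of a cohomological equation.

\subsection{Set-up}\label{sec:set-up}

The setting is that of \cite[Section 1.1]{BT}.

\begin{definition}[cf.\ \cite{Hu00}]
A diffeomorphism $f$ of $\bT^2$ is {\em almost Anosov} with neutral fixed point
$p$ if $f(p)=p$, $Df_p=\mathrm{Id}$, and there are continuous cone fields
$\cC^u,\cC^s$ with the following property. Away from $p$, $Df$ maps $\cC^u$ into
itself and lengthens its nonzero vectors, and $Df^{-1}$ does the same for
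$\cC^s$.
\end{definition}

The two cones are assumed transversal at every point. Fix an even $\kappa\ge2$.
In coordinates $z=(x,y)$ on a small square $U$ centred at $p=(0,0)$, the map
$f=(f_1,f_2)$ is given by
\begin{equation}\label{eq:diffeo}
\begin{aligned}
f_1(z)&=x\big(1+a_0x^\kappa+a_2y^\kappa+O(|z|^{\kappa+1})\big),\\
f_2(z)&=y\big(1-b_0x^\kappa-b_2y^\kappa+O(|z|^{\kappa+1})\big),
\end{aligned}
\end{equation}
with $a_0,a_2,b_0,b_2>0$. It is $C^{\kappa+2}$, except that across the axes in
$U$ it need only be $C^1$, provided it is $C^{\kappa+2}$ on each closed
quadrant. The vertical axis is the local stable manifold of $p$, and by
transversality unstable vectors have bounded slope in $U$.

Let $P_0$ be a rectangle of a Markov partition, with $p$ in its interior and
$\overline{f^{-1}(P_0)\cup P_0\cup f(P_0)}\subset U$. On $Y=\bT^2\setminus P_0$
put
$$
\vf(z)=\min\{n\ge1: f^n(z)\in Y\},\qquad F=f^\vf .
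$$
As in \cite{BT}, we start from the standard objects of the uniformly hyperbolic
Markov map $F$; see \cite{HY95,Hu00} for their construction. There is an
invariant splitting $E^u\oplus E^s$ inside the cones, continuous away from $p$
and tangent to the unstable and stable leaves. The SRB measure $\mu$ is an
$F$-invariant probability, positive on open subsets of $Y$, with absolutely
continuous conditional measures on unstable leaves. On a typical unstable leaf
of a Markov rectangle, the density $\rho$ with respect to arc length obeys the
usual formula
\begin{equation}\label{eq:srb}
\frac{\rho(z')}{\rho(z)}=\lim_{n}\frac{J_n(z')}{J_n(z)},\qquad
J_n(z):=\big\|Df^{-n}|_{E^u(z)}\big\|,
\end{equation}
where $n\to\infty$ through the times with $f^{-n}(z)\in Y$. The SRB measure of
$f$ is $\mu_f(A)=\sum_{n\ge0}\mu(f^{-n}(A)\cap\{\vf>n\})$.

Let $Q$ be the part of $P_0$ in the closed first quadrant. Its top is an
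unstable arc starting at a point $(0,\eta_0)$, and its right side is a stable
arc. Orbits enter $Q$ through the top from $E:=f^{-1}(Q)\setminus Q$ and leave
through the right side, so for some $c>0$
\begin{equation}\label{eq:inout}
y\ge c\ \text{ on } E,\qquad x\ge c\ \text{ on } f(Q)\setminus Q .
\end{equation}
Put $(0,\eta_1)=f^{-1}(0,\eta_0)$. For small $\ve_0>0$, the set
$E\cap\{x\le\ve_0\}$ is the union of unstable arcs $W_\eta$,
$\eta_0<\eta\le\eta_1$, where $W_\eta$ is a graph over $[0,\ve_0]$ starting at
$(0,\eta)$. Disintegration along these arcs gives
\begin{equation}\label{eq:density}
d\mu=h_\eta(x)\,dx\,d\nu(\eta),\qquad
h_\eta(x)=1+O(x)\ \text{ uniformly in }\eta,
\end{equation}
with $\nu$ finite and nonzero. Regularity of the densities belongs to the set-up
of \cite{BT}, where it is stated in a stronger form as an adaptation of
\cite{HY95}. Since the fixed point in \cite{HY95} is neutral in one direction
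only, we include a proof of \eqref{eq:density} in Section~\ref{sec:density}. A
reader who accepts the set-up of \cite{BT} can skip that section.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $f$ be as in Section~\ref{sec:set-up}, and put
$\beta=\frac{a_2+b_2}{\kappa b_2}$. There is $C_0>0$ such that
$$
\mu(\vf>n)=C_0\,n^{-\beta}\big(1+O(n^{-1/\kappa})\big).
$$
Consequently $\mu_f$ has infinite mass exactly when $\beta\le1$.
\end{theorem}

For $n\ge1$ the set $\{\vf>n\}$ has one piece in each quadrant. Reflections in
the axes preserve the form \eqref{eq:diffeo}, so we treat the piece in $E$, as
is done in \cite{BT}. Its constant is given in \eqref{eq:C0}. For the whole set
one adds the four constants.

\begin{remark}
Theorem 1.1 of \cite{BT} assumes $a_2b_0\ne a_0b_2$ and has relative error
$O(\max\{n^{-\beta_*},n^{-1}\log n\})$, where
$\beta_*=\frac1\kappa\min\{1,\frac{a_2}{b_2},\frac{b_0}{a_0}\}$. Since
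$\beta_*\le1/\kappa$, that estimate follows from Theorem~\ref{thm:main}. The
formulas for $C_0$ are compared in Remark~\ref{rem:constant}.
\end{remark}

\section{Regular variation of $\mu(\vf>n)$}\label{sec:regvar}

We write $\delta G=G\circ f-G$ for the increment of a function $G$. The
constants $c,C>0$ may change from line to line. They and the constants implied
by $O$ and $\asymp$ depend only on the set-up. Let $U^+$ be the closed first
quadrant of $U$, and let $g(y)=f_2(0,y)$ be the map on the stable axis. Because
$U$ is small, $f$ preserves the signs of the coordinates, and on $U^+$
\begin{equation}\label{eq:monotone}
\delta x\asymp x|z|^\kappa,\qquad -\delta y\asymp y|z|^\kappa,\qquad
0<g'(y)\le1-cy^\kappa .
\end{equation}

\subsection{An approximate first integral}

Put $c_0=a_0+b_0$, $c_2=a_2+b_2$, $a=a_0/c_0$ and $b=b_2/c_2$. Then $0<a,b<1$
and $\kappa b=1/\beta$. For $x,y>0$ define
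$$
u=\kappa c_0x^\kappa,\qquad v=\kappa c_2y^\kappa,\qquad r=u+v,\qquad t=u/r,
$$
and
$$
H=r\,t^b(1-t)^a,\qquad I=\int_0^t\tau^{b-1}(1-\tau)^{a-1}\,d\tau .
$$
The value of $I$ at $t=1$ is $B:=\Gamma(a)\Gamma(b)/\Gamma(a+b)$.

Let $\cR$ be the vector space of functions $R$ that extend to $C^1$ functions on
$U^+\setminus\{0\}$ with $R=O(|z|^{\kappa+1})$ and $DR=O(|z|^\kappa)$. We write
$\equiv$ for equality modulo $\cR$, and use three facts.
\begin{itemize}
\item[(i)] The remainders in \eqref{eq:diffeo} lie in $\cR$. Indeed,
$f_1/x=\int_0^1\partial_xf_1(\tau x,y)\,d\tau$ is $C^{\kappa+1}$ on $U^+$, and
so is $f_2/y$. Thus the remainders are $C^{\kappa+1}$ functions whose Taylor
polynomials of order $\kappa$ at $0$ vanish.
\item[(ii)] $t\,\cR\subset\cR$, because $0\le t\le1$ and $Dt=O(1/|z|)$.
\item[(iii)] If $G\equiv1+P$ with $P$ linear in $(u,v)$, then $\log G\equiv P$
and $G^\kappa\equiv1+\kappa P$, because $2\kappa\ge\kappa+1$.
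\end{itemize}

\begin{lemma}\label{lem:step}
We have $\delta\log H\in\cR$ and $\delta I=H\,(1+O(|z|))$.
\end{lemma}

\begin{proof}
Put $s=au-bv$. By (i) and (iii),
$$
\frac{u\circ f}{u}\equiv1+s+v,\qquad \frac{v\circ f}{v}\equiv1+s-u .
$$
Average these with weights $t$ and $1-t$. Since $tv=(1-t)u$, (ii) gives
$(r\circ f)/r\equiv1+s$. Taking logarithms, we find
\begin{equation}\label{eq:logs}
\delta\log r\equiv s,\qquad \delta\log t\equiv v,\qquad
\delta\log(1-t)\equiv-u .
\end{equation}
Hence $\delta\log H\equiv s+bv-au=0$.

Now regard $I$ as a function of $\sigma=\log\frac{t}{1-t}$, so that
$dI/d\sigma=t^b(1-t)^a$. By \eqref{eq:logs}, $\delta\sigma=r(1+O(|z|))$, and
between $\sigma(z)$ and $\sigma(f(z))$ both $t$ and $1-t$ change by factors
$1+O(r)$. The mean value theorem gives the second claim.
\end{proof}

\subsection{The effect of the higher order terms}

\begin{lemma}\label{lem:correct}
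There is a Lipschitz function $\psi$ with $\psi(0)=0$ such that
$L(x,y):=H(x,y)\,e^{\psi(y)}$ satisfies $|\delta\log L|\le C\,\delta x$.
\end{lemma}

\begin{proof}
Let $\theta=\delta\log H\in\cR$, extended to the axes, and put
\begin{equation}\label{eq:psi}
\psi(y)=\sum_{j\ge0}\theta(0,g^j(y)).
\end{equation}
By \eqref{eq:monotone}, $|\partial_y\theta(0,y)|\le Cy^\kappa\le C(1-g'(y))$. So
the $j$th term vanishes at $0$, and its derivative is at most
$C\big((g^j)'-(g^{j+1})'\big)$ in absolute value. These bounds sum to at most
$C$. Hence the series converges to a Lipschitz function with $\psi(0)=0$ and
$\psi(y)=\theta(0,y)+\psi(g(y))$. It follows that
$$
\delta\log L=\big[\theta(x,y)-\theta(0,y)\big]
+\big[\psi(f_2(x,y))-\psi(f_2(0,y))\big].
$$
Since $\partial_x\theta$ and $\partial_xf_2$ are $O(|z|^\kappa)$, both brackets
are $O(x|z|^\kappa)=O(\delta x)$.
\end{proof}

\subsection{Asymptotics of the return time}

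\begin{prop}\label{prop:time}
Let $z=(x,y)\in E$ with $x>0$. Then $N=\vf(z)$ is finite, $x=O(N^{-1/\kappa})$,
and
$$
B/L(z)=N+O(N^{1-1/\kappa}).
$$
\end{prop}

\begin{proof}
Write $z_k=(x_k,y_k)=f^k(z)$. By \eqref{eq:monotone}, each step in $U^+$ lowers
$x^{-\kappa}$ and raises $y^{-\kappa}$ by at least a positive constant. So $N$
is finite, and for $0\le k<N$ we have $x_k\le C(N-k)^{-1/\kappa}$ and
$y_k\le C(k+1)^{-1/\kappa}$. As $\kappa\ge2$,
\begin{equation}\label{eq:sum}
\sum_{k=0}^{N-1}|z_k|=O(N^{1-1/\kappa}).
\end{equation}
Summing Lemma~\ref{lem:correct} along the orbit gives
$|\log L(z_k)-\log L(z)|\le Cx_k$. Since $\psi(y_k)=O(y_k)$, this yields
\begin{equation}\label{eq:H}
H(z_k)=L(z)\big(1+O(|z_k|)\big),\qquad 0\le k\le N.
\end{equation}
Next we sum $\delta I$ along the orbit. By Lemma~\ref{lem:step}, \eqref{eq:H}
and \eqref{eq:sum},
$$
I(z_N)-I(z_0)=L(z)\sum_{k=0}^{N-1}\big(1+O(|z_k|)\big)
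=L(z)\big(N+O(N^{1-1/\kappa})\big).
$$
Finally, $a,b<1$ implies $H\ge vt^b$ and $H\ge u(1-t)^a$, so
$$
0\le I\le Ct^b\le CH/v,\qquad 0\le B-I\le C(1-t)^a\le CH/u .
$$
By \eqref{eq:inout} and \eqref{eq:H}, both $I(z_0)$ and $B-I(z_N)$ are therefore
$O(L(z))$. Thus $I(z_N)-I(z_0)=B+O(L(z))$, and we divide by $L(z)$.
\end{proof}

\subsection{From return times to measure: proof of Theorem~\ref{thm:main}}

\begin{proofof}{Theorem~\ref{thm:main}}
On $W_\eta$ we have $y=\eta+O(x)$ and $y\ge c$. Since $H=u^bv^ar^{1-a-b}$ and
$\psi$ is Lipschitz, $B/L=(\xi(\eta)/x)^{1/\beta}e^{O(x)}$ there, where
\begin{equation}\label{eq:xi}
\xi(\eta)=\eta^{-a_2/b_2}
\left(\frac{B\,e^{-\psi(\eta)}}{\kappa\,c_0^{\,b}\,c_2^{1-b}}\right)^{\beta}
\asymp1 .
\end{equation}
The two estimates of Proposition~\ref{prop:time} now give a constant $K$,
independent of $\eta$, such that
$$
\big|(\xi(\eta)/x)^{1/\beta}-\vf\big|\le K\vf^{1-1/\kappa}
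\qquad\text{on } W_\eta\cap\{x>0\}.
$$
Put $n_\pm=n\pm Kn^{1-1/\kappa}$. The sequence $n_+$ is increasing and $n_-$ is
eventually increasing. So for large $n$ we have, inside every $W_\eta$,
$$
\{x<\xi(\eta)\,n_+^{-\beta}\}\subset\{\vf>n\}
\subset\{x\le\xi(\eta)\,n_-^{-\beta}\}.
$$
For large $n$ the arcs $W_\eta$ also cover $E\cap\{\vf>n\}$, because
$x=O(n^{-1/\kappa})$ on this set. Now integrate using \eqref{eq:density}. Since
$n_\pm^{-\beta}=n^{-\beta}(1+O(n^{-1/\kappa}))$ and $\beta>1/\kappa$, we obtain
\begin{equation}\label{eq:C0}
\mu(E\cap\{\vf>n\})=C_0n^{-\beta}\big(1+O(n^{-1/\kappa})\big),\qquad
C_0=\int\xi\,d\nu>0 .
\end{equation}
The mass of $\mu_f$ is $\sum_{n\ge0}\mu(\vf>n)$, which diverges exactly when
$\beta\le1$.
\end{proofof}

\begin{remark}\label{rem:constant}
With $\psi=0$, \eqref{eq:xi} is the coefficient $\xi_0(\eta)$ of the homogeneous
flow in \cite[Proposition 2.1]{BT}. The same coefficient is kept in the presence
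of higher order terms in \cite[Proposition 2.2]{BT}, and in the formula for
$C_0$ there. In general the extra factor $e^{-\beta\psi(\eta)}$ is needed.
Indeed, conjugation by $(x,y)\mapsto(x(1+y^2),y)$ preserves \eqref{eq:diffeo}
and its four coefficients, but multiplies the width of $\{\vf>n\}$ at height
$\eta$ by $1+\eta^2$. Only the value of $C_0$ is affected.
\end{remark}

\section{Density estimates: verifying \eqref{eq:density}}\label{sec:density}

This is a distortion argument of the usual kind, cf.\ \cite{HY95,Hu00}. Extend
the notation $|z|$ to the torus as the distance from $z$ to $p$. We compare
tangent vectors at different points in a global frame that equals the coordinate
frame on $U$. Then $Df$ is Lipschitz, with local Lipschitz constant
$O(|z|^{\kappa-1})$ at $z$.

\begin{lemma}\label{lem:summable}
For all $z\in Y$ we have $\sum_{n\ge1}|f^{-n}(z)|^{\kappa-1}J_n(z)\le C$.
\end{lemma}

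\begin{proof}
Let $z_0\in P_0$, suppose that $z_k=f^k(z_0)$ first lies in $Y$ at time $N$, and
let $w_k=Df^kw_0$ with $w_0\in E^u(z_0)$. We claim that
\begin{equation}\label{eq:expand}
|w_0|\le C|z_0|^2|w_N|.
\end{equation}
We may assume $z_0\in Q$. Unstable vectors have bounded slope, so in the sector
$\{y\le\ve x,\ x\le\ve\}$ the derivative $Df$ multiplies their first component
by $1+((\kappa+1)a_0+O(\ve))x^\kappa$. There $f$ multiplies $x^2$ by
$1+(2a_0+O(\ve))x^\kappa$. Fix $\ve$, smaller than the constant in
\eqref{eq:inout}, for which the first factor is at least the second.

Let $l\le N$ be the first time with $x_l\ge\ve$. Let $m$ be the first time with
$y_m\le\ve x_m$ or $m=l$. By \eqref{eq:monotone}, $z_k$ lies in the sector for
$m\le k<l$. Also $x_m\le C|z_0|$, because either $m=0$ or
$x_{m-1}<y_{m-1}/\ve\le y_0/\ve$. Since $|w_k|$ increases with $k$,
$$
|w_0|\le|w_m|\le C(x_m/x_l)^2|w_l|\le C|z_0|^2|w_N|,
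$$
which is \eqref{eq:expand}.

By \eqref{eq:monotone}, $|z|^{\kappa+1}\le C(\delta x-\delta y)$ on $Q$, so the
sum of $|z_k|^{\kappa+1}$ over any one stay in $P_0$ is uniformly bounded. By
\eqref{eq:expand}, a stay that ends at $f^{-n}(z)\in Y$ thus contributes at most
$CJ_n(z)$ to the series, and so does the point $f^{-n}(z)$ itself. The numbers
$J_n(z)$ decrease from $J_0=1$ and drop by a definite factor at each visit to
$Y$. These contributions are therefore bounded by a geometric series.
\end{proof}

\begin{proofof}{\eqref{eq:density}}
Let $z,z'$ bound a subarc $\gamma$ of length $d$ in a typical $W_\eta$, and put
$M_n=Df(f^{-n}z)-Df(f^{-n}z')$. Integrate the local Lipschitz constant of $Df$
along $f^{-n}\gamma$ and use Lemma~\ref{lem:summable} to get
$$
\sum_{n\ge1}\|M_n\|\le
C\int_\gamma\sum_{n\ge1}|f^{-n}\zeta|^{\kappa-1}J_n(\zeta)\,d\zeta\le Cd .
$$
Let $e^u$ denote a unit vector in $E^u$, and set
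$$
A_n=Df^n(f^{-n}z),\qquad w_n=Df^{-n}(z')\,e^u(z'),\qquad V_n=A_nw_n .
$$
The map $A_n$ stretches $E^u$ by $1/J_n(z)\ge1$ and contracts $E^s$, and the
angle between these lines is bounded below. So $\|A_n\|\asymp1/J_n(z)$. The
vector $w_n$ is unstable at a point within distance $d$ of $f^{-n}z$. For small
$\ve_0$ it therefore makes a definite angle with $E^s(f^{-n}z)$, and
$|V_n|\asymp\|A_n\|\,|w_n|$. As $|w_{n+1}|\le|w_n|$,
$$
|V_{n+1}-V_n|=|A_nM_{n+1}w_{n+1}|\le C\|M_{n+1}\|\,|V_n| .
$$
Since $\prod_n(1+C\|M_n\|)=1+O(d)$, it follows that $V_n=e^u(z')+O(d)$ uniformly
in $n$.

Let $n\to\infty$ through the times with $f^{-n}\gamma\subset Y$. The length of
$f^{-n}\gamma$ tends to $0$, so continuity of $E^u$ gives
$w_n=J_n(z')(\pm e^u(f^{-n}z)+o(1))$. Apply $A_n$ and use \eqref{eq:srb}:
$$
\pm\frac{\rho(z')}{\rho(z)}\,e^u(z)=e^u(z')+O(d).
$$
The density with respect to $dx$ is $h=\rho/|e^u_1|$, where the first component
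$e^u_1$ is bounded away from $0$. Taking first components gives
$h(z')/h(z)=1+O(d)$. Divide the density on $W_\eta$ by its value at $x=0$ and
absorb that value in the transverse measure $\nu$. This gives
\eqref{eq:density}, and $\nu$ is finite and nonzero because
$0<\mu(E\cap\{x\le\ve_0\})\le1$.
\end{proofof}

\end{document}
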